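# The volume of the Tesler polytope by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mészáros, Morales and Rhoades computed the volume of the Tesler polytope using the Lidskii formula and a Morris-type constant term identity. We give a one-page proof that uses only Fubini's theorem and the fundamental theorem of calculus, applied on the polytope itself. With a weight inserted, the same argument yields their two-parameter constant term identity. We also give short proofs of their theorems on faces, simplicity and the $h$-vector.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$ and $N=\binom n2$. For $\mathbf a=(a_1,\dots,a_n)\in\mathbb R_{\ge0}^n$, the *Tesler polytope* $\mathrm{Tes}_n(\mathbf a)$ is the set of upper triangular matrices $B=(b_{ij})_{1\le i\le j\le n}$ with nonnegative real entries and with hook sums

$$
\sum_{j\ge i}b_{ij}-\sum_{h<i}b_{hi}=a_i\qquad(i\in[n]).
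$$

The *normalized volume* of an $N$-dimensional lattice polytope is $N!$ times its Lebesgue measure in lattice coordinates on its affine span. The main theorem of Mészáros, Morales and Rhoades [MMR] is the following.

**Theorem 1.** *For every $n\ge1$, the normalized volume of $\mathrm{Tes}_n(1,\dots,1)$ is*

$$
\frac{N!\,2^{N}}{1!\,2!\cdots n!}=f^{(n-1,\dots,1)}\prod_{i=0}^{n-1}\mathrm{Cat}(i).
$$

*Here $f^{(n-1,\dots,1)}$ is the number of standard Young tableaux of staircase shape, and $\mathrm{Cat}(i)=\frac1{i+1}\binom{2i}{i}$.*

### Previous work

The proof in [MMR] first applies the Lidskii volume formula for flow polytopes [BV2] to turn the volume into an iterated constant term. It then places that constant term in a family with four indices. The family is shown to satisfy five relations, the relations are shown to determine it, and a product of gamma functions is checked against them. This follows Baldoni and Vergne's proof [BV1] of the Morris identity, as simplified by Xin.

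The constant term can also be read off as a leading coefficient of the Morris identity; see Zhou, Lu and Fu [ZLF] for such leading coefficients. That deduction is short, but it takes both the Morris identity and the Lidskii formula as input.

For the related Chan–Robbins–Yuen polytope $\mathrm{Tes}_n(1,0,\dots,0)$, Zeilberger [Z] derived the volume from the Morris identity. Shyntas [S] recently gave an elementary proof of that formula, establishing a case of a recurrence of Morales and Shi [MS] by a double count of marked integer flows. That paper does not treat $\mathrm{Tes}_n(1,\dots,1)$. I know of no earlier proof of Theorem 1 that avoids constant term identities.

### What is new

The contribution is the proof of Theorem 1 in Section 2. Let $e_k$ be the $k$th elementary symmetric function of the *diagonal entries* of the matrix. One integration by parts on $\mathrm{Tes}_n(1,\dots,1)$ gives

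$$
\binom{k+1}{2}\int e_k=(n-k+1)\int e_{k-1}.
$$

Since $\int e_0$ is the volume for size $n$ and $\int e_n$ is the volume for size $n+1$, the theorem follows. The proof needs no Lidskii formula, partition functions, residues, gamma functions, auxiliary parameters or lattice-point asymptotics. The answer does not have to be known in advance.

Sections 3 and 4 are not needed for Theorem 1. They reprove the other principal results of [MMR]: the face theorems, including the Mahonian $h$-vector, and the general constant term identity. No result of [MMR] is used.

### Sources of the ideas

Passing from $e_{k-1}$ to $e_k$ by integrating a derivative is Aomoto's idea for the Selberg integral [A]. It also underlies the recurrences in [BV1], [MMR] and [MS], where it acts on the variables of a generating function. Here it acts on the matrix entries, where all integrands are polynomials.

Our recurrence can be viewed as a continuous relative of the one in [S], with the product rule in place of the bijections and case distinctions. Step 1 below is the continuous form of a recursion for Tesler matrices credited to Armstrong in [MMR, §4.2].

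## 2. Proof of Theorem 1

Use the entries $x_{ij}=b_{ij}$ with $i<j$ as coordinates. Extend them to a skew-symmetric matrix by setting $x_{ji}=-x_{ij}$ and $x_{ii}=0$. The hook equations say that the diagonal entries of $B$ are

$$
d_i=1-\sum_{j=1}^n x_{ij}.
$$

Thus $\mathrm{Tes}_n(1,\dots,1)$ is identified with

$$
P_n=\{x\in\mathbb R^{N}:\ x_{ij}\ge0\text{ for } i<j,\quad d_i\ge0\text{ for } i\in[n]\}.
$$

Integer matrices correspond to integer points, and $P_n$ contains every point with small positive coordinates. So the normalized volume is $N!\,V_n$, where $V_n$ is the Lebesgue measure of $P_n$ and $V_1=1$.

For every $U\subseteq[n]$ we have

$$
\sum_{i\notin U}\sum_{j\in U}x_{ij}=\sum_{i\notin U}(1-d_i),\tag{1}
$$

because on the right the terms $x_{ij}$ with $i,j\notin U$ cancel in pairs. (Taking $U=\{m+1,\dots,n\}$ confirms that $P_n$ is bounded.)

Put $d_S=\prod_{i\in S}d_i$ for $S\subseteq[n]$, and $e_k=\sum_{|S|=k}d_S$. All integrals in this section are over $P_n$.

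**Step 1: adding a column.** A point of $P_{n+1}$ consists of a point of $P_n$ together with numbers $x_{i,n+1}$ satisfying $0\le x_{i,n+1}\le d_i$ for $i\in[n]$. Indeed, the last diagonal entry $1+\sum_i x_{i,n+1}$ is automatically positive. By Fubini's theorem,

$$
V_{n+1}=\int e_n,\qquad\text{while}\qquad V_n=\int e_0.\tag{2}
$$

**Step 2: integration by parts.** Let $i<j$ belong to $S$. The coordinate $x_{ij}$ occurs in only three of the inequalities defining $P_n$, namely $x_{ij}\ge0$, $d_i\ge0$ and $d_j\ge0$. Hence $x_{ij}d_S$ vanishes at both ends of every chord of $P_n$ parallel to the $x_{ij}$-axis, and so

$$
\int\frac{\partial}{\partial x_{ij}}\bigl(x_{ij}d_S\bigr)=0 .
$$

Since $\partial d_i/\partial x_{ij}=-1$ and $\partial d_j/\partial x_{ij}=1$, this says

$$
\int d_S=\int\bigl(x_{ij}\,d_{S\setminus\{i\}}+x_{ji}\,d_{S\setminus\{j\}}\bigr).\tag{3}
$$

Fix $k\in[n]$, and sum (3) over all $k$-element sets $S$ and all pairs $i<j$ in $S$. The left integrand becomes $\binom k2e_k$. The right integrand becomes the sum of $x_{ij}d_{S\setminus\{i\}}$ over all such $S$ and all *ordered* pairs $i\ne j$ in $S$. Writing $U=S\setminus\{i\}$ and using (1), we find that it equals

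$$
\sum_{|U|=k-1}d_U\sum_{i\notin U}\sum_{j\in U}x_{ij}
=\sum_{|U|=k-1}d_U\sum_{i\notin U}(1-d_i)
=(n-k+1)\,e_{k-1}-k\,e_k.\tag{4}
$$

(For $k=1$ there are no pairs, and (4) reads $0=n-e_1$.) Since $\binom k2+k=\binom{k+1}2$, we obtain

$$
\binom{k+1}{2}\int e_k=(n-k+1)\int e_{k-1}\qquad(1\le k\le n).\tag{5}
$$

**Conclusion.** By (2) and (5),

$$
\frac{V_{n+1}}{V_n}=\prod_{k=1}^n\frac{2(n-k+1)}{k(k+1)}=\frac{2^n}{(n+1)!}.
$$

Therefore

$$
V_n=\prod_{i=1}^{n-1}\frac{2^i}{(i+1)!}=\frac{2^N}{1!\,2!\cdots n!},
$$

which is the first formula.

The second formula is a rewriting of the first. The row of length $i$ in the staircase has hook lengths $1,3,\dots,2i-1$, so the hook-length formula [FRT] gives $f^{(n-1,\dots,1)}=N!/\prod_{i=1}^{n-1}(2i-1)!!$. Also $\mathrm{Cat}(i)=(2i-1)!!\,2^i/(i+1)!$. Multiplying gives $f^{(n-1,\dots,1)}\prod_{i=0}^{n-1}\mathrm{Cat}(i)=N!\,V_n$. ∎

## 3. Faces and the $h$-vector

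Let $T$ be a set of cells $(i,j)$ with $1\le i\le j\le n$, and let $T_i$ be its set of cells in row $i$. Call $T$ an *$\mathbf a$-Tesler tableau* if, for every $i$,

$$
T_i\neq\varnothing\iff a_i>0\ \text{ or }\ (h,i)\in T\text{ for some }h<i.
$$

This restates the definition in [MMR]. The $h$-polynomial of a simple polytope is $\sum_F(q-1)^{\dim F}$, summed over its nonempty faces $F$.

**Theorem 2** ([MMR, §2]). *Let $\mathbf a\in\mathbb R^n_{\ge0}$.*

1. *The poset of nonempty faces of $\mathrm{Tes}_n(\mathbf a)$ is isomorphic to the poset of $\mathbf a$-Tesler tableaux under inclusion. The face indexed by $T$ has dimension $\sum_{i:\,T_i\ne\varnothing}(|T_i|-1)$.*
2. *If all $a_i>0$, then $\mathrm{Tes}_n(\mathbf a)$ is combinatorially equivalent to the product of simplices $\Delta_1\times\dots\times\Delta_{n-1}$. It is simple, has $n!$ vertices, and has $h$-polynomial $\prod_{m=1}^n(1+q+\dots+q^{m-1})$, the generating function of the Mahonian numbers.*
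3. *If $a_1>0$, then $\mathrm{Tes}_n(\mathbf a)$ has dimension $N$. It is simple if and only if $a_i>0$ for all $3\le i\le n-1$.*

*Proof of part 1.* For a polytope cut out of the nonnegative orthant by affine equations, the relative interiors of the faces are the classes of points with a common support. Inclusion of faces corresponds to inclusion of supports.

Build a matrix $B\in\mathrm{Tes}_n(\mathbf a)$ from the top row down. Once the earlier rows are chosen, row $i$ can be any nonnegative vector with sum $a_i+\sum_{h<i}b_{hi}$. Hence the possible supports are exactly the $\mathbf a$-Tesler tableaux.

Dividing each nonzero row by its sum maps the matrices with support $T$ onto a product of open simplices of dimensions $|T_i|-1$. This map is a diffeomorphism, whose inverse rescales the rows from the top down. The dimension formula follows.

*Proof of part 2.* A tableau is now an arbitrary choice of a nonempty subset of each row. These choices form the face poset of the stated product, which is simple and has $n!$ vertices. The $h$-polynomial is

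$$
\prod_{m=1}^n\sum_{s=1}^m\binom ms(q-1)^{s-1}=\prod_{m=1}^n\frac{q^m-1}{q-1}.
$$

*Proof of part 3.* The set of all cells is a tableau, so the dimension is $N$. For $n\le2$ the polytope is a point or a segment, so let $n\ge3$.

Discard the inequality $b_{nn}\ge0$, which is redundant because $b_{nn}=a_n+\sum_{h<n}b_{hn}$. If $a_2=0$, also discard $b_{12}\ge0$, which is then redundant because $b_{12}=\sum_{j\ge2}b_{2j}$. Deleting any other single cell from the full tableau leaves a tableau of dimension $N-1$. So the remaining inequalities correspond bijectively to the facets.

At a vertex, each row has at most one nonzero entry. Let $Z\subseteq\{2,\dots,n-1\}$ index the zero rows among the first $n-1$ rows. These $n-1$ rows then contain $N+|Z|$ zero entries. Moreover, $2\in Z$ exactly when $a_2=0$ and $b_{12}=0$. Hence the vertex lies on $N+|Z\setminus\{2\}|$ facets.

The polytope is therefore simple if and only if no vertex has a zero row $i$ with $3\le i\le n-1$. A zero row $i$ forces $a_i=0$. Conversely, if $a_i=0$, then row $i$ of the vertex $\operatorname{diag}(\mathbf a)$ is zero. ∎

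## 4. The constant term identity as a corollary

For positive integers $\alpha,\gamma$, define a polynomial weight on $P_n$ and its integral by

$$
w=\prod_{i=1}^n\frac{d_i^{\alpha-1}}{\Gamma(\alpha)}\prod_{i<j}\frac{x_{ij}^{\gamma-1}}{\Gamma(\gamma)},
\qquad I_n(\alpha,\gamma)=\int_{P_n}w .
$$

**Theorem 3.** *For all positive integers $n,\alpha,\gamma$,*

$$
I_n(\alpha,\gamma)=\prod_{k=0}^{n-1}\frac{\Gamma(1+\gamma/2)}{\Gamma(1+(k+1)\gamma/2)\,\Gamma(\alpha+k\gamma/2)}.\tag{6}
$$

*Proof.* In Step 2, differentiate $x_{ij}d_Sw$ in place of $x_{ij}d_S$. The factors $x_{ij},d_i,d_j$ now have exponents $\gamma,\alpha,\alpha$, so (3) becomes

$$
\gamma\int d_S\,w=\alpha\int\bigl(x_{ij}\,d_{S\setminus\{i\}}+x_{ji}\,d_{S\setminus\{j\}}\bigr)w .
$$

Summing as before and using (4) gives

$$
k\Bigl(\alpha+\frac{(k-1)\gamma}{2}\Bigr)\int e_kw=\alpha(n-k+1)\int e_{k-1}w .
$$

Since $\int e_nw=\alpha^nI_n(\alpha+1,\gamma)$, iterating over $k=1,\dots,n$ gives

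$$
I_n(\alpha+1,\gamma)=I_n(\alpha,\gamma)\prod_{k=0}^{n-1}\frac1{\alpha+k\gamma/2}.\tag{7}
$$

Integrating out the last column as in Step 1 gives

$$
I_{n+1}(1,\gamma)=I_n(\gamma+1,\gamma).\tag{8}
$$

Together with $I_1(1,\gamma)=1$, equations (7) and (8) determine every $I_n(\alpha,\gamma)$.

The right side of (6) has the same initial value, and it satisfies (7) because $\Gamma(s+1)=s\Gamma(s)$. To check (8), put $g_k=\Gamma(1+k\gamma/2)$. The required equality is

$$
\frac{g_1^{\,n+1}}{(g_1\cdots g_{n+1})(g_0\cdots g_n)}=\frac{g_1^{\,n}}{(g_1\cdots g_n)(g_2\cdots g_{n+1})},
$$

which holds because $g_0=1$. ∎

Now let

$$
F_n(z_1,\dots,z_n)=\prod_{i=1}^nz_i^{1-\alpha}\prod_{i<j}(z_i-z_j)^{-\gamma},
$$

where for $i<j$ we expand

$$
(z_i-z_j)^{-\gamma}=\sum_{m\ge0}\binom{\gamma+m-1}{m}z_j^{m}z_i^{-\gamma-m}.
$$

The series $F_n$ is homogeneous of degree $-M$, where $M=(\alpha-1)n+\gamma N$. Write $\operatorname{CT}$ for the constant term.

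**Corollary 4** (the identity of [MMR, §3.3]). *The constant term of $(z_1+\dots+z_n)^MF_n$ is $M!$ times the right side of (6).*

*Proof.* For $t\in\mathbb R_{>0}^n$, define $J_n(t)$ in the same way as $I_n(\alpha,\gamma)$, but with $d_i=t_i-\sum_jx_{ij}$ in both the domain and the weight. We show by induction on $n$ that

$$
J_n(t)=\operatorname{CT}\,\exp(t_1z_1+\dots+t_nz_n)\,F_n.\tag{9}
$$

By homogeneity, only finitely many terms contribute to each constant term below, so $\operatorname{CT}$ commutes with integration. For $n=1$, both sides of (9) equal $t_1^{\alpha-1}/(\alpha-1)!$.

For $n>1$, fix the first row $y_j=x_{1j}$, $2\le j\le n$, and write $|y|=\sum_jy_j$. The remaining rows range over the Tesler polytope with hook sums $t_j+y_j$. By induction,

$$
J_n(t)=\operatorname{CT}\,\exp(t_2z_2+\dots+t_nz_n)\,F_{n-1}(z_2,\dots,z_n)\,G,
$$

where

$$
G=\int_{y\ge0,\ |y|\le t_1}\frac{(t_1-|y|)^{\alpha-1}}{\Gamma(\alpha)}\prod_{j=2}^n\frac{y_j^{\gamma-1}\exp(y_jz_j)}{\Gamma(\gamma)}\,dy .
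$$

By repeated use of Euler's beta integral, the coefficient of $z_2^{m_2}\cdots z_n^{m_n}$ in $G$ is

$$
\frac{t_1^{\,p}}{p!}\prod_{j=2}^n\binom{\gamma+m_j-1}{m_j},
\qquad p=\alpha-1+\sum_{j=2}^n(\gamma+m_j).
$$

Comparing coefficients gives

$$
G=\operatorname{CT}_{z_1}\exp(t_1z_1)\,z_1^{1-\alpha}\prod_{j=2}^n(z_1-z_j)^{-\gamma},
$$

which proves (9).

At $t=(1,\dots,1)$, only the term $(z_1+\dots+z_n)^M/M!$ of the exponential contributes to (9). Theorem 3 completes the proof. ∎

The statement in [MMR] also allows a parameter to be zero. These cases are immediate whenever $M\ge0$, so that $M!$ is defined. For $\gamma=0$ the identity is the multinomial theorem. For $\alpha=0$ both sides vanish, because every monomial contains a positive power of $z_n$ and $1/\Gamma(0)=0$.
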